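\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true]{hyperref}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{theoremletter}{Theorem}
\renewcommand{\thetheoremletter}{\Alph{theoremletter}}
\newtheorem*{maintheorem}{Theorem 1}

\newcommand{\ud}{\mathrm{d}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\X}{\mathfrak{X}}
\newcommand{\M}{\mathfrak{M}}
\newcommand{\Jw}{\det\nabla w}

\title[Skyrmion--antiSkyrmion solutions]{Existence of infinitely many Skyrmion--antiSkyrmion solutions to the static Skyrme equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

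\begin{document}

\begin{abstract}
We prove that the static Skyrme equation on $\R^3$, with or without pion mass, has infinitely many finite energy Skyrmion--antiSkyrmion solutions.
For every sufficiently large integer $n$, we find an axially symmetric stationary weak solution with baryon number $n$ in one half-space and $-n$ in the other.
Krusch and Sutcliffe computed configurations of this kind numerically, but their existence had not been established.
We minimize the energy in a symmetry class in which the two constituents cannot annihilate.
The difficulty is that they may separate along the axis.
We exclude this without any asymptotic expansion of the fields, by showing that for large $n$ all fields with energy of order $n$ are neutral on large scales.
We also show that the solutions are continuous off the axis and that no energy barrier separates them from the vacuum.
\end{abstract}

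\maketitle
\tableofcontents

\section{Introduction}

A field of finite energy in the Skyrme model \cite{Skyrme} carries an integer, its baryon number, and the solitons of the model are usually sought by minimizing the energy with this integer prescribed.
When the baryon number is zero, this procedure yields only the vacuum.
A problem which goes back to J. Bagger, W. Goldstein and M. Soldate \cite{BGS} is whether this sector also contains static solutions in which a Skyrmion and an antiSkyrmion balance each other.
In this paper, we show that it contains infinitely many.

Let $\Sp^3\subset\mathbb C^2=\R^4$ be the unit sphere, let $\mathbf e=(1,0)\in\mathbb C^2$ be the vacuum, and let $m\geqslant0$ be the pion mass.
We study maps $u:\R^3\to\Sp^3$ solving the static Skyrme equation
\begin{equation}\tag{$S_m$}\label{skyrme}
\ud\E(u)=0\quad\text{on}\quad\R^3,
\end{equation}
where
\begin{equation*}
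\E(u)=\int_{\R^3}\left(|\nabla u|^2+|\mathrm M(u)|^2+m^2|u-\mathbf e|^2\right)\ud x
\quad\text{and}\quad
\mathrm M(u)=(\partial_iu\wedge\partial_ju)_{i<j}.
\end{equation*}
The configuration space is
\begin{equation*}
\X=\left\{u\in H^1_{\rm loc}(\R^3,\Sp^3): u-\mathbf e\in L^6\ \text{and}\ \E(u)<\infty\right\},
\end{equation*}
with the distance $\|\nabla u-\nabla\tilde u\|_{L^2}+\|\mathrm M(u)-\mathrm M(\tilde u)\|_{L^2}+m\|u-\tilde u\|_{L^2}$.
The baryon density and the baryon numbers of the two half-spaces are
\begin{equation*}
b(u)=\frac1{2\pi^2}\det(u,\partial_1u,\partial_2u,\partial_3u)
\quad\text{and}\quad
\B^{\pm}(u)=\int_{\{\pm x_3>0\}}b(u)\,\ud x,
\end{equation*}
and $\B=\B^++\B^-$ is the total baryon number.
Writing each quantity in terms of the singular values of $\nabla u$, one finds
\begin{equation}\label{faddeev}
|b(u)|\leqslant|\mathrm M(u)|^{3/2}
\quad\text{and}\quad
\E(u)\geqslant12\pi^2\int_{\R^3}|b(u)|\,\ud x.
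\end{equation}
The second inequality is Faddeev's bound \cite{Faddeev}.

We require solutions to be critical for variations of both the target and the domain.

\begin{definition}\label{def:solution}
A field $u\in\X$ is a solution to \eqref{skyrme} if, for all $\psi\in C^\infty_c(\R^3,\R^4)$ and $Y\in C_c^\infty(\R^3,\R^3)$,
\begin{equation*}
\frac{\ud}{\ud t}\Big|_{t=0}\E\left(\frac{u+t\psi}{|u+t\psi|}\right)=0
\quad\text{and}\quad
\frac{\ud}{\ud t}\Big|_{t=0}\E\big(u\circ({\rm id}+tY)\big)=0.
\end{equation*}
\end{definition}

Next, we describe the symmetry class.
We use cylindrical coordinates $(\rho,\varphi,z)$ with $z=x_3$, and we write $P=\{(\rho,z):\rho>0\}$.

\begin{definition}
For an integer $n\geqslant1$, let $\X_n$ be the set of fields $u\in\X$ of the form
\begin{equation}\label{ansatz}
u=\left(w(\rho,z),\,f(\rho,z)e^{-in\varphi}\right),\quad\text{where}\quad v=(w,f):P\to\Sp^2\subset\mathbb C\times\R.
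\end{equation}
Let $\X_n^{\rm sym}\subset\X_n$ consist of those for which $w$ is even and $f$ is odd in $z$, and set
\begin{equation*}
\M_n=\left\{u\in\X_n^{\rm sym}:\B^+(u)=n\right\}.
\end{equation*}
\end{definition}

Our main result is the following.

\begin{maintheorem}
Let $m\geqslant0$.
There exist $n_*=n_*(m)$ and $\Lambda=\Lambda(m)$ such that, for every $n\geqslant n_*$, the energy attains its infimum on $\M_n$.
Every minimizer $u_n$ is a solution to \eqref{skyrme}, and
\begin{itemize}
\item[\rm(i)] $\B^+(u_n)=n$ and $\B^-(u_n)=-n$;
\item[\rm(ii)] $24\pi^2n\leqslant\E(u_n)\leqslant\Lambda n$;
\item[\rm(iii)] $u_n$ is continuous off the $x_3$-axis;
\item[\rm(iv)] there is a continuous path in $\X$ from $u_n$ to the vacuum along which $\E$ is nonincreasing.
\end{itemize}
Moreover, the least energy $I_n=\inf\{\E(u):u\in\X_n,\ \B(u)\neq0\}$ of a charged axial field satisfies $\E(u_n)/I_n\to0$ as $n\to\infty$.
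\end{maintheorem}

\begin{remark}
By {\rm(ii)}, infinitely many of these solutions have different energies, so they are not related by symmetries of the model.
The last assertion says that, for large $n$, the pair is much lighter than either axial constituent would be on its own.
\end{remark}

\begin{remark}
The theorem has two limitations.
It does not cover small $n$, although the computations in \cite{KS} indicate a solution for each $n\geqslant2$.
It also does not assert smoothness: as in Theorem~\ref{thm:esteban} below, the solutions are obtained in the energy class, and the only further regularity we prove is {\rm(iii)}.
\end{remark}

We now place this result among the earlier ones.
In the charged sectors, the basic existence theorem is the following.

\begin{theoremletter}[\cite{Esteban,EM,LY}]\label{thm:esteban}
Let $m=0$.
The baryon number takes integer values on $\X$, and $\E$ attains its infimum on each of the sets $\{\B=\pm1\}$.
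\end{theoremletter}

Spherically symmetric solutions with nonzero baryon number were obtained in \cite{KL,MT}.
In the sector $\B=0$, one may restrict to maps into an equatorial two-sphere, on which $\E$ becomes the Faddeev energy \cite{Meissner}, and take the knotted minimizers of \cite{LY}.
These have $b(u)\equiv0$, so they contain no Skyrmions.

The model for a genuine pair is C. H. Taubes' monopole--antimonopole solution of the Yang--Mills--Higgs equations \cite{Taubes}, obtained by min-max over noncontractible loops.
The same approach was proposed for \eqref{skyrme} in \cite{BGS} and examined further in \cite{ILP}.
It depends on the sign of the interaction between two distant solitons, and it has not led to an existence proof.
S. Krusch and P. Sutcliffe \cite{KS} then found solutions numerically, using the ansatz \eqref{ansatz}, which we take from their work.
They observed that for $n>4$ the two constituents merge along a circle.
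For related computations, see \cite{ST} and, in the case of monopoles, \cite{KK}.
As far as we know, Theorem~1 is the first proof that Skyrmion--antiSkyrmion solutions exist, for any $n$ and any $m$.

Let us explain the proof.
The mirror symmetry makes $\B^+$ a topological invariant, so the constituents cannot annihilate within $\M_n$.
However, along a minimizing sequence they may move to $z=\pm\infty$.
The usual way to exclude this is to prove that they attract, which requires detailed information on the far field of an unknown minimizer.
We use $n$ as a large parameter instead.

A bounded cross section, revolved about a circle of radius $n$, gives an element of $\M_n$ with energy of order $n$.
At that distance from the axis, the energy divided by $n$ controls a Ginzburg--Landau functional of $w$, and the baryon density is proportional to the Jacobian of $w$.
A charged ring is therefore a vortex of $w$, and an isolated vortex costs an additional logarithm.
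The next proposition makes this precise.

\begin{proposition}\label{prop:neutral}
For every $\Lambda>0$ there exists $n_0=n_0(\Lambda)$ with the following property.
Let $n\geqslant n_0$ and let $u\in\X_n$ satisfy $\E(u)\leqslant\Lambda n$.
Then, for every Lipschitz function $\chi:\R\to[0,1]$ with $|\chi'|\leqslant n^{-2}$,
\begin{equation*}
\left|\int_{\R^3}\chi(x_3)\,b(u)\,\ud x\right|\leqslant\frac n4.
\end{equation*}
\end{proposition}

The idea that Jacobians are small when the Ginzburg--Landau energy is sublogarithmic is familiar from the estimates of R. L. Jerrard and H. M. Soner \cite{JS}.
We give a direct proof, since our domain is unbounded and the weights degenerate on the axis.
Because $\B^+$ only takes values in $n\Z$, the proposition shows that no charge is lost in a weak limit.

The paper is organized in four further sections.
Section~\ref{sec:reduction} reduces the problem to the half-plane and proves that the baryon numbers are quantized.
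Section~\ref{sec:neutral} contains the proof of Proposition~\ref{prop:neutral}.
Section~\ref{sec:existence} establishes the existence part of Theorem~1, and Section~\ref{sec:qualitative} proves (iii) and (iv).

\numberwithin{equation}{section}
\numberwithin{theorem}{section}

\section{Axial reduction}\label{sec:reduction}

In this section, we express the energy and the baryon density in terms of $v$.
Throughout, $u\in\X_n$ and $v=(w,f)\in H^1_{\rm loc}(P,\Sp^2)$ are related by \eqref{ansatz}.
Integrals over subsets of $P$ are taken with respect to $\ud\rho\,\ud z$.
We set $J=v\cdot(\partial_\rho v\times\partial_zv)$.
Since $\partial_\rho v\times\partial_zv=Jv$, we have $\Jw=fJ$.

\begin{lemma}\label{lm:reduction}
We have $\E(u)=2\pi\int_PF$ and $b(u)=n(2\pi^2\rho)^{-1}\Jw$, where
\begin{equation*}
F=F(v)=\left(\rho+\frac{n^2f^2}{\rho}\right)|\nabla v|^2+\rho J^2+\frac{n^2f^2}{\rho}+m^2\rho\,|v-(1,0)|^2.
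\end{equation*}
In particular, $\int_{\R^3}\chi\, b(u)\,\ud x=\frac n\pi\int_P\chi\Jw$ for every bounded $\chi=\chi(z)$.
Moreover,
\begin{gather}
|\Jw|\leqslant\frac{F}{2n},\qquad |\Jw|\leqslant\frac{|\nabla v|^2}{2}\leqslant\frac{F}{2\rho},\qquad f^2|\nabla v|\leqslant\frac{F}{2n},\label{ineq1}\\
f^2\left(1+|\nabla v|^2\right)\leqslant\frac{\rho}{n^2}F.\label{ineq2}
\end{gather}
\end{lemma}

\begin{proof}
By rotational symmetry, it suffices to compute at $\varphi=0$.
There, in $\R^4=\R^3\times\R$,
\begin{equation*}
u=(v,0),\quad\partial_\rho u=(\partial_\rho v,0),\quad\rho^{-1}\partial_\varphi u=(0,-nf/\rho),\quad\partial_zu=(\partial_zv,0).
\end{equation*}
This gives both formulas.
The inequalities follow from $|f|\leqslant1$ and $2ab\leqslant a^2+b^2$.
\end{proof}

We shall use Stokes' formula for Sobolev maps.
Let $\gamma$ be a smooth one-form on $\Sp^2$.
Extending $\gamma$ to $\R^3$ and mollifying $v$, one sees that $\ud(v^*\gamma)=v^*\ud\gamma$ in the sense of distributions.
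A subsequence of the mollifications converges to $v$ in $H^1_{\rm loc}$ on almost every horizontal and vertical line.
We call these lines \emph{good}.
Then $\int_Qv^*\ud\gamma=\int_{\partial Q}v^*\gamma$ for every rectangle $Q\Subset P$ whose sides lie on good lines.

Away from the poles of $\Sp^2$, write $w=w_1+iw_2=|w|e^{i\theta}$, so that
\begin{equation*}
w\times\ud w:=w_1\ud w_2-w_2\ud w_1=(1-f^2)\ud\theta
\quad\text{and}\quad
\ud(w\times\ud w)=2\,\ud w_1\wedge\ud w_2.
\end{equation*}

\begin{lemma}\label{lm:integer}
If $u\in\X_n$, then $\B(u)\in n\Z$.
If $u\in\X_n^{\rm sym}$, then $\B^+(u)=-\B^-(u)\in n\Z$.
\end{lemma}

\begin{proof}
Let $u\in\X_n^{\rm sym}$.
Since $\Jw$ is odd in $z$, we have $\B^+(u)=-\B^-(u)$.
Fix $0<\varepsilon<1/40$.
We construct a large rectangle on whose boundary $f$ is small.

By \eqref{ineq2}, the function $\rho^{-1}f^2(1+|\nabla v|^2)$ is integrable on $P$.
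The measure $\ud\rho/\rho$ has infinite mass near $0$ and near $\infty$.
Hence there are good lines $\{\rho=\delta\}$ and $\{\rho=T\}$, with $\delta<\varepsilon$ and $T>1/\varepsilon$, on which $\int_\R f^2(1+|\nabla v|^2)\,\ud z<\varepsilon$.
On each of them $\inf|f|=0$, and so
\begin{equation*}
\sup|f|^3\leqslant3\int_\R f^2|\nabla v|\,\ud z<2\varepsilon.
\end{equation*}

Since $f$ is odd in $z$, Hardy's inequality gives $f/z\in L^2((\delta,T)\times(0,1))$.
Thus $z^{-1}f^2|\nabla v|$ is integrable on this set.
Also, $f^2|\nabla v|\in L^1(P)$ by \eqref{ineq1}.
We can therefore choose good lines $\{z=h\}$ and $\{z=H\}$, with $0<h<\varepsilon$ and $H>1/\varepsilon$, on which $\int_\delta^Tf^2|\nabla v|\,\ud\rho<\varepsilon$.

On the boundary of $Q=(\delta,T)\times(h,H)$ we now have $|f|^3<5\varepsilon<1/8$.
Consequently,
\begin{equation*}
\int_Q\Jw=\frac12\int_{\partial Q}(1-f^2)\,\ud\theta=\pi\deg\left(\frac w{|w|},\partial Q\right)+O(\varepsilon).
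\end{equation*}
As $\Jw\in L^1(P)$, letting $\varepsilon\to0$ gives $\int_{P\cap\{z>0\}}\Jw\in\pi\Z$, that is, $\B^+(u)\in n\Z$.

The first assertion is proved in the same way, with the bottom side chosen at a height $h<-1/\varepsilon$.
\end{proof}

Near the axis, $\Jw$ need not be small in $L^1$.
We therefore replace it by a density which only detects the region where $|f|\geqslant1/2$.

\begin{lemma}\label{lm:vorticity}
There is an absolute constant $C_0$ such that, for each $u\in\X_n$, one can find $\mu\in L^1(P)$ satisfying
\begin{itemize}
\item[\rm(a)] $|\mu|\leqslant C_0f^2|\nabla v|^2$;
\item[\rm(b)] $\int_Q\mu\in\pi\Z$, whenever $Q\Subset P$ is a rectangle with sides on good lines and $|f|<1/2$ on $\partial Q$;
\item[\rm(c)] $|\int_P\xi\mu|\leqslant C_0\int_P|\nabla\xi||\nabla v|$, for every Lipschitz $\xi$ with compact support in $P$;
\item[\rm(d)] $|\int_P\chi\,(\Jw-\mu)|\leqslant C_0\|\chi'\|_\infty\,\E(u)/n$, for every bounded Lipschitz $\chi=\chi(z)$.
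\end{itemize}
\end{lemma}

\begin{proof}
Fix $a\in C^\infty(\R)$ with $a(s)=(1-s^2)^{-1}$ for $|s|\leqslant1/2$, and consider the smooth one-forms on $\Sp^2$
\begin{equation*}
\gamma=\tfrac12a(f)\,w\times\ud w\quad\text{and}\quad\alpha=\tfrac12(1-a(f))\,w\times\ud w.
\end{equation*}
Define $\mu$ by $v^*\ud\gamma=\mu\,\ud\rho\wedge\ud z$.
On $\{|f|\leqslant1/2\}$ we have $\gamma=\frac12\ud\theta$, and hence $\ud\gamma=0$.
This proves (a), and Stokes' formula gives (b).
Since $f^2|\nabla v|^2\leqslant|f||\nabla v|^2\leqslant F/(2n)$, the function $\mu$ is integrable.
Item (c) is an integration by parts.

For (d), observe that $|\alpha|\leqslant Cf^2$ and $\ud(v^*\alpha)=(\Jw-\mu)\,\ud\rho\wedge\ud z$.
Let $\xi_\delta(\rho)$ increase linearly from $0$ to $1$ on $[\delta,2\delta]$.
Let $\eta_R$ be a cutoff of the disk of radius $R$ about the origin, with $|\nabla\eta_R|\leqslant 1/R$.
Testing with $\chi\xi_\delta\eta_R$, we obtain
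\begin{equation*}
\left|\int_P\chi\xi_\delta\eta_R(\Jw-\mu)\right|
\leqslant C\left(\|\chi'\|_\infty+\frac{\|\chi\|_\infty}R\right)\int_Pf^2|\nabla v|
+C\|\chi\|_\infty\int_{\{\rho<2\delta\}}\frac{f^2|\nabla v|}{\rho}.
\end{equation*}
By \eqref{ineq2}, the last integral tends to zero with $\delta$.
We let $\delta\to0$ and $R\to\infty$, and we apply \eqref{ineq1}.
\end{proof}

\section{Neutrality of fields with low energy}\label{sec:neutral}

We now prove the estimate on which compactness rests.
The vorticity $\mu$ is quantized on a grid of fixed size, only boundedly many squares are charged, and the union of these squares has small capacity in a strip of width comparable to $n$.

\begin{proof}[Proof of Proposition~\ref{prop:neutral}]
Fix $\eta\in(0,1)$ such that $C_0\Lambda\eta\leqslant\pi/8$, and set
\begin{equation*}
K=2\Lambda/\eta,\qquad L=32K+1,\qquad N=C_0K/\pi.
\end{equation*}
These constants depend only on $\Lambda$.
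We assume that $n\geqslant8L/\eta$, and we consider the strips
\begin{equation*}
S'=\{\eta n\leqslant\rho\leqslant n/\eta\}\subset S=\{\eta n/2<\rho<2n/\eta\}.
\end{equation*}
Notice that $\int_PF\leqslant\Lambda n$.
We proceed in four steps.

\medskip
\noindent{\bf Step 1:} We have
\begin{equation}\label{step1}
\int_{P\setminus S'}|\mu|\leqslant\frac\pi8
\quad\text{and}\quad
\int_S\left(|\nabla v|^2+f^2\right)\leqslant K.
\end{equation}

Indeed, $f^2|\nabla v|^2\leqslant\min\{\rho/n^2,1/\rho\}F\leqslant(\eta/n)F$ outside $S'$, so the first estimate follows from Lemma~\ref{lm:vorticity}(a).
On $S$, both $\rho$ and $n^2/\rho$ are at least $\eta n/2$, which gives the second.

\medskip
\noindent{\bf Step 2:} The strip $S'$ is covered by a family $\mathcal Q$ of closed squares of side $L$, contained in $S$ and with disjoint interiors, such that $\int_Q\mu=0$ for all but at most $N$ of them.

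For $t\in(0,L)^2$, let $\Gamma_t$ be the grid formed by the lines $\rho\in t_1+L\Z$ and $z\in t_2+L\Z$.
By Fubini's theorem and \eqref{step1}, the mean over $t$ of $\int_{\Gamma_t\cap S}(|\nabla v|^2+f^2)\,\ud\mathcal H^1$ is at most $2K/L$.
Choose $t$ so that this integral is at most $4K/L$ and all lines of $\Gamma_t$ meeting $P$ are good.
Let $\mathcal Q$ consist of the squares of this grid which meet $S'$.
They lie in $S$ because $L\leqslant\eta n/8$.
On any side $I$ of such a square,
\begin{equation*}
\sup_If^2\leqslant\frac1L\int_If^2+2\int_I|f||\nabla v|\leqslant2\int_I\left(f^2+|\nabla v|^2\right)\leqslant\frac{8K}L<\frac14.
\end{equation*}
Hence $\int_Q\mu\in\pi\Z$ for all $Q\in\mathcal Q$, by Lemma~\ref{lm:vorticity}(b).
Since $\int_S|\mu|\leqslant C_0K$, at most $N$ of these integrals are nonzero.
We call the corresponding squares \emph{charged}.

\medskip
\noindent{\bf Step 3:} Let $r=\eta n/4$ and $\ell=\log(r/L)$.
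There is a Lipschitz function $\xi:P\to[0,1]$, with compact support in $S$ and equal to $1$ on every charged square, such that
\begin{equation}\label{cutoff}
|\nabla\xi|\leqslant\frac1{L\ell},\qquad\int_P|\nabla\xi|^2\leqslant\frac{2\pi N}\ell,\qquad|\operatorname{supp}\xi|\leqslant\pi Nr^2.
\end{equation}

It suffices to take the maximum, over the centers $y_Q$ of the charged squares, of the functions
\begin{equation*}
y\mapsto\min\left\{1,\ \ell^{-1}\log^+\frac{r}{|y-y_Q|}\right\}.
\end{equation*}
If no square is charged, we take $\xi=0$.
The support lies in $S$ because $L+r<\eta n/2$.

\medskip
\noindent{\bf Step 4:} For $n$ large, depending only on $\Lambda$, we have $|\int_P\chi\Jw|\leqslant\pi/4$.

We split $\chi=\chi\xi+\chi(1-\xi)$.
By Lemma~\ref{lm:vorticity}(c), \eqref{step1} and \eqref{cutoff},
\begin{equation}\label{term1}
\left|\int_P\chi\xi\mu\right|\leqslant C_0\sqrt K\left(\sqrt{\frac{2\pi N}{\ell}}+\frac{r\sqrt{\pi N}}{n^2}\right).
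\end{equation}
The function $\chi(1-\xi)$ vanishes on the charged squares.
On each remaining square of $\mathcal Q$, its oscillation is at most $2L/n^2+2/\ell$, and $\mu$ has mean zero.
Outside the union of the squares we use \eqref{step1}.
Thus
\begin{equation}\label{term2}
\left|\int_P\chi(1-\xi)\mu\right|\leqslant C_0K\left(\frac{2L}{n^2}+\frac2\ell\right)+\frac\pi8.
\end{equation}
Finally, Lemma~\ref{lm:vorticity}(d) gives $|\int_P\chi(\Jw-\mu)|\leqslant C_0\Lambda/n^2$.
As $n\to\infty$, we have $\ell\to\infty$ and $r/n^2\to0$.
So the sum of this bound and those in \eqref{term1} and \eqref{term2} tends to $\pi/8$, which proves the step.

\medskip
The proposition now follows from Lemma~\ref{lm:reduction}.
\end{proof}

\section{Existence}\label{sec:existence}

Here we prove the first part of Theorem~1.
We need three facts: $\M_n$ contains fields with energy of order $n$, the corresponding sublevel set is weakly closed, and minimizers on $\M_n$ are critical in $\X$.

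\subsection{A concentrated ring}

\begin{lemma}\label{lm:test}
There exists $\Lambda=\Lambda(m)$ such that $\inf_{\M_n}\E<\Lambda n$ for all $n\geqslant2$.
\end{lemma}

\begin{proof}
Let $(s,\vartheta)$ be polar coordinates in $P$ centered at $(n,0)$, so that $z=s\sin\vartheta$.
Let $g(s)=\pi(1-s)_+$, and define
\begin{equation*}
v=(w_1,w_2,f)=(\cos g,\ -\sin g\cos\vartheta,\ \sin g\sin\vartheta).
\end{equation*}
This map has a Lipschitz constant independent of $n$, and it equals the vacuum value for $s\geqslant1$.
On $\{s<1\}$, both $\rho$ and $n^2/\rho$ are at most $2n$.
So the associated field satisfies $\E(u)\leqslant C(1+m^2)n$.
Clearly $u\in\X_n^{\rm sym}$, and
\begin{equation*}
\int_{P\cap\{z>0\}}\Jw=-\int_0^\pi\!\!\int_0^1g'\sin^2g\,\sin\vartheta\,\ud s\,\ud\vartheta=\pi.
\end{equation*}
Therefore $\B^+(u)=n$.
\end{proof}

From now on, $\Lambda$ is the constant of this lemma, and $n\geqslant n_*:=\max\{2,n_0(\Lambda)\}$.

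\subsection{Weak closedness of the sublevel set}

\begin{lemma}\label{lm:closed}
Let $\{u^k\}_{k\in\mathbb N}\subset\M_n$ satisfy $\E(u^k)\leqslant\Lambda n$.
Then there exists $u\in\M_n$ such that, along a subsequence, $u^k\to u$ almost everywhere and $\E(u)\leqslant\liminf_k\E(u^k)$.
\end{lemma}

\begin{proof}
By Sobolev's inequality, $u^k-\mathbf e$ is bounded in $L^6$.
Passing to a subsequence, $u^k\to u$ in $L^2_{\rm loc}$ and almost everywhere, and $\nabla u^k\rightharpoonup\nabla u$ in $L^2$.
Each entry of $\mathrm M(u^k)$ is a divergence, since for real functions $p,q\in H^1_{\rm loc}$,
\begin{equation*}
\partial_ip\,\partial_jq-\partial_jp\,\partial_iq=\partial_i(p\,\partial_jq)-\partial_j(p\,\partial_iq).
\end{equation*}
So $\mathrm M(u^k)\to\mathrm M(u)$ in distributions, and hence weakly in $L^2$ (this is the weak continuity of minors, see \cite{Ball}).
Together with Fatou's lemma, this gives $\E(u)\leqslant\liminf_k\E(u^k)$.
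The form \eqref{ansatz} and the parities pass to the limit, so $u\in\X_n^{\rm sym}$.
It remains to compute $\B^+(u)$.

Let $\chi(z)=\min\{1,n^{-2}z_+\}$ and $\sigma=\mathbf 1_{\{z>0\}}-\chi$.
The function $\sigma$ is bounded and supported in $[0,n^2]$.

\medskip
\noindent{\bf Claim 1:} $\int_{\R^3}\sigma\,b(u^k)\,\ud x\to\int_{\R^3}\sigma\,b(u)\,\ud x$.

By \eqref{faddeev}, the functions $b(u^k)$ and $b(u)$ are bounded in $L^{4/3}(\R^3)$.
So the contribution of $\{\rho<\delta\}$ tends to zero with $\delta$, uniformly in $k$.
By \eqref{ineq1}, the contribution of $\{\rho>T\}$ is $O(1/T)$, again uniformly in $k$.
On $(\delta,T)\times(0,n^2)$, the Jacobians $\det\nabla w^k$ are bounded in $L^2$ and converge to $\Jw$ in distributions, hence weakly in $L^2$.
This proves the claim.

\medskip
\noindent{\bf Claim 2:} $\B^+(u)=n$.

We have $\B^+=\int\sigma b+\int\chi b$, and Proposition~\ref{prop:neutral} applies both to $u^k$ and to $u$.
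Together with Claim 1, it yields $|\B^+(u)-n|\leqslant n/2$.
Since $\B^+(u)\in n\Z$ by Lemma~\ref{lm:integer}, the claim follows.
\end{proof}

\subsection{Symmetric criticality}

The next lemma is an instance of the principle of symmetric criticality \cite{Palais,KL}.
We verify it by averaging, so that no manifold structure on $\X$ is needed.

\begin{lemma}\label{lm:critical}
Every minimizer $u$ of $\E$ on $\M_n$ is a solution to \eqref{skyrme}.
\end{lemma}

\begin{proof}
Let $G\simeq O(2)\times\Z_2$ be the group generated by the rotations $\varphi\mapsto\varphi+\beta$, the reflection $\varphi\mapsto-\varphi$ and the reflection $z\mapsto-z$.
We let these act on $(w,\zeta)\in\mathbb C^2$ by fixing $w$ and sending $\zeta$ to $e^{-in\beta}\zeta$, $\bar\zeta$ and $-\zeta$, respectively.
This defines an orthogonal representation $\tau$ of $G$ which fixes $\mathbf e$.
The action $(g\cdot u)(x)=\tau(g)u(g^{-1}x)$ preserves $\E$, and its fixed point set in $\X$ is $\X_n^{\rm sym}$.

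Let $\psi\in C_c^\infty(\R^3,\R^4)$ and $u_t=\Pi(u+t\psi)$, where $\Pi(y)=y/|y|$.
By the chain rule, the entries of $\nabla u_t$ and $\mathrm M(u_t)$ are affine functions of the entries of $\nabla u$ and $\mathrm M(u)$.
For small $t$, their coefficients are bounded together with their $t$-derivatives, and $u_t=u$ outside a compact set.
It follows that $t\mapsto u_t$ is continuous in $\X$ and that $t\mapsto\E(u_t)$ is differentiable.
The derivative $\mathcal L(\psi)$ at $t=0$ is linear in $\psi$, and it is continuous in the $C^1$-norm among fields supported in a fixed ball.

Since $g\cdot u=u$, we have $\mathcal L(g\cdot\psi)=\mathcal L(\psi)$ for all $g\in G$.
Averaging with respect to Haar measure, we may assume that $\psi$ is $G$-invariant.
Then $u_t\in\X_n^{\rm sym}$.
The function $\B^+$ is continuous on $\X$, because $b(u)$ is a sum of products of an entry of $u$, an entry of $\nabla u$ and an entry of $\mathrm M(u)$.
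By Lemma~\ref{lm:integer}, it follows that $u_t\in\M_n$ for small $|t|$.
Hence $\mathcal L(\psi)=0$.

The curve $t\mapsto u\circ({\rm id}+tY)$ is also continuous in $\X$.
A change of variables shows that its energy is smooth in $t$, with derivative at $t=0$ linear and $C^1$-continuous in $Y$.
We average $Y$ over $G$ and conclude in the same way.
\end{proof}

\subsection{Proof of Theorem~1: Existence}

\begin{proof}[Proof of Theorem~1 $($first part$)$]
Let $n\geqslant n_*$.
By Lemmas~\ref{lm:test} and \ref{lm:closed}, the energy has a minimizer $u_n$ on $\M_n$, and $\E(u_n)\leqslant\Lambda n$.
By Lemma~\ref{lm:critical}, it solves \eqref{skyrme}.
Item (i) follows from Lemma~\ref{lm:integer}.
It implies $\int|b(u_n)|\,\ud x\geqslant2n$, so \eqref{faddeev} completes the proof of (ii).

Finally, let $\Lambda'>0$ be arbitrary and $n\geqslant n_0(\Lambda')$.
If $u\in\X_n$ and $\E(u)\leqslant\Lambda'n$, then Proposition~\ref{prop:neutral} with $\chi\equiv1$ gives $|\B(u)|\leqslant n/4$.
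By Lemma~\ref{lm:integer}, $\B(u)=0$.
Thus $I_n/n\to\infty$, and so $\E(u_n)/I_n\to0$.
\end{proof}

\section{Continuity and instability}\label{sec:qualitative}

We finish by proving (iii) and (iv).
In this section, $n\geqslant n_*$ is fixed, $u$ minimizes $\E$ on $\M_n$, and $v$ is the associated map on $P$.

\subsection{Continuity off the axis}

We compare $v$ with its retractions onto small caps and apply a De Giorgi iteration.
For the continuity of minimizers of a planar functional of the same type with Euclidean target, see \cite{FH}.

\begin{lemma}\label{lm:continuity}
The map $v$ has a continuous representative on $P$.
\end{lemma}

\begin{proof}
Fix $y_0\in P$.
By symmetry, we may assume that $y_0\in\{z\geqslant0\}$.
We work in a fixed compact neighborhood of $y_0$, where
\begin{equation*}
F(v)=A(y,v)|\nabla v|^2+\rho J^2+V(y,v),
\end{equation*}
with $A$ Lipschitz and bounded below by a positive constant, and $V$ bounded.
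The constants $c,C>0$ below depend only on these data.

Let $r_0>0$ be small.
By the Courant--Lebesgue lemma, there are arbitrarily small disks $D$ centered at $y_0$ such that $v|_{\partial D}$ is continuous, with oscillation less than $r_0$.
Choose $p_0\in v(\partial D)$.
If $y_0\in\{z=0\}$, we take for $p_0$ the value at a point of $\partial D\cap\{z=0\}$, so that $p_0$ lies on the equator $\{f=0\}$.
Otherwise, we take $D\subset\{z>0\}$.

Let $(t,\vartheta)$ be geodesic polar coordinates on $\Sp^2$ centered at $p_0$.
We also write $t$ for the function $t\circ v$ on $D$.
For $r\in[r_0,2r_0]$, define a $1$-Lipschitz retraction $R_r(t,\vartheta)=(h(t),\vartheta)$ onto the cap $\{t\leqslant r\}$ by
\begin{equation*}
h(t)=\min\{t,r\}\quad\text{if}\quad t\leqslant\frac\pi2,\qquad h(t)=\frac{2r(\pi-t)}{\pi}\quad\text{if}\quad t\geqslant\frac\pi2.
\end{equation*}

\medskip
\noindent{\bf Claim 1:} If $r_0$ is small enough, then almost everywhere in $D$,
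\begin{equation*}
F(R_r\circ v)\leqslant F(v)-c\,(t-r)_+|\nabla v|^2+C\,\mathbf 1_{\{t>r\}}.
\end{equation*}

Nothing changes on $\{t\leqslant r\}$.
Elsewhere, $|J|$ does not increase and $V$ changes by at most $C$.
For $r<t\leqslant\pi/2$, the gradient is contracted by at least the factor $\lambda=\sin r/\sin t$, which satisfies
\begin{equation*}
1-\lambda\geqslant c\,\frac{t-r}t\quad\text{and}\quad\lambda\leqslant\frac{\pi r}{2t}.
\end{equation*}
Since $R_r$ moves such a point by the distance $t-r$, we get
\begin{equation*}
A(y,R_r\circ v)\lambda^2\leqslant A(y,v)\lambda+C(t-r)\lambda\leqslant A(y,v)-(c-Cr)\frac{t-r}t.
\end{equation*}
For $t>\pi/2$, the contraction factor is at most $r$, and $A(y,R_r\circ v)r^2\leqslant A(y,v)-c$ when $r_0$ is small.
This proves the claim.

\medskip
\noindent{\bf Claim 2:} If $D$ is small enough, then $t\leqslant2r_0$ almost everywhere in $D$.

Replace $v$ by $R_r\circ v$ in $D$.
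If $D\subset\{z>0\}$, make the mirror replacement in the reflected disk.
If $y_0\in\{z=0\}$, the symmetry is preserved because $R_r$ commutes with $f\mapsto-f$.
In both cases the boundary values are unchanged, and the new field lies in $\X_n^{\rm sym}$.
By \eqref{ineq1}, $\B^+$ changes by at most $\frac n\pi\int_D|\nabla v|^2$, which is less than $n$ for small $D$.
So, by Lemma~\ref{lm:integer}, the new field belongs to $\M_n$.

Set $\omega(r)=|\{y\in D:t>r\}|$ and $\phi=(t-r)_+^{3/2}\in H^1_0(D)$.
Minimality and Claim 1 give $\int_D|\nabla\phi|^2\leqslant C\omega(r)$.
By the planar inequality $\|\phi\|_{L^2}\leqslant C\|\nabla\phi\|_{L^1}$, we deduce that for $r_0\leqslant r<r'\leqslant2r_0$,
\begin{equation*}
(r'-r)^3\omega(r')\leqslant\int_D\phi^2\leqslant C\omega(r)\int_D|\nabla\phi|^2\leqslant C\omega(r)^2.
\end{equation*}
Thus the numbers $\omega_j=\omega((2-2^{-j})r_0)$ satisfy $\omega_{j+1}\leqslant C8^jr_0^{-3}\omega_j^2$.
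If $8Cr_0^{-3}|D|\leqslant1$, induction gives $\omega_j\leqslant8^{-j}|D|$.
Hence $\omega(2r_0)=0$, as claimed.

\medskip
Since $r_0$ is arbitrary, the essential oscillation of $v$ vanishes at every point of $P$.
\end{proof}

\subsection{Proof of Theorem~1: Continuity and instability}

\begin{proof}[Proof of Theorem~1 $($second part$)$]
Item (iii) is Lemma~\ref{lm:continuity}.
For (iv), write $u=(w,\zeta)$.
We construct the path in two stages.

First, for $s\in[0,\pi]$, let $U_s=(w,e^{is}\zeta)$ on $\{x_3>0\}$ and $U_s=u$ on $\{x_3<0\}$.
The component $\zeta$ is odd in $x_3$, so its trace on $\{x_3=0\}$ vanishes, and $U_s\in H^1_{\rm loc}$.
On each half-space, $U_s$ differs from $u$ by a rotation of $\R^4$ fixing $\mathbf e$.
Therefore $s\mapsto U_s$ is a continuous path in $\X$ of constant energy.
Its endpoint $U_\pi$ is even in $x_3$.

Second, for $t\geqslant0$, let $W_t(x)=U_\pi(x_1,x_2,|x_3|+t)$.
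Then $W_0=U_\pi$, and $t\mapsto W_t$ is continuous in $\X$ by the continuity of translations in $L^2$.
Moreover,
\begin{equation*}
\E(W_t)=2\int_{\{x_3>t\}}\left(|\nabla u|^2+|\mathrm M(u)|^2+m^2|u-\mathbf e|^2\right)\ud x.
\end{equation*}
This is nonincreasing and tends to zero as $t\to\infty$, so $W_t\to\mathbf e$ in $\X$.
Joining the two paths proves (iv).
\end{proof}

\begin{thebibliography}{99}

\bibitem{BGS} J. Bagger, W. Goldstein and M. Soldate, \emph{Static solutions in the vacuum sector of the Skyrme model}, Phys. Rev. D \textbf{31} (1985), 2600.

\bibitem{Ball} J. M. Ball, \emph{Convexity conditions and existence theorems in nonlinear elasticity}, Arch. Rational Mech. Anal. \textbf{63} (1977), 337--403.

\bibitem{Esteban} M. J. Esteban, \emph{A direct variational approach to Skyrme's model for meson fields}, Comm. Math. Phys. \textbf{105} (1986), 571--591; erratum, \textbf{251} (2004), 209--210.

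\bibitem{EM} M. J. Esteban and S. M\"uller, \emph{Sobolev maps with integer degree and applications to Skyrme's problem}, Proc. Roy. Soc. London Ser. A \textbf{436} (1992), 197--201.

\bibitem{Faddeev} L. D. Faddeev, \emph{Some comments on the many-dimensional solitons}, Lett. Math. Phys. \textbf{1} (1976), 289--293.

\bibitem{FH} N. Fusco and J. E. Hutchinson, \emph{Partial regularity and everywhere continuity for a model problem from non-linear elasticity}, J. Austral. Math. Soc. Ser. A \textbf{57} (1994), 158--169.

\bibitem{ILP} K. Isler, J. LeTourneux and M. B. Paranjape, \emph{Solitons in the vacuum sector of the Skyrme model}, Phys. Rev. D \textbf{43} (1991), 1366.

\bibitem{JS} R. L. Jerrard and H. M. Soner, \emph{The Jacobian and the Ginzburg--Landau energy}, Calc. Var. Partial Differential Equations \textbf{14} (2002), 151--191.

\bibitem{KL} L. V. Kapitanski and O. A. Ladyzhenskaya, \emph{The Coleman principle for finding stationary points of invariant functionals}, Zap. Nauchn. Sem. LOMI \textbf{127} (1983), 84--102.

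\bibitem{KK} B. Kleihaus and J. Kunz, \emph{Monopole-antimonopole solution of the $SU(2)$ Yang--Mills--Higgs model}, Phys. Rev. D \textbf{61} (2000), 025003.

\bibitem{KS} S. Krusch and P. Sutcliffe, \emph{Sphalerons in the Skyrme model}, J. Phys. A \textbf{37} (2004), 9037--9050.

\bibitem{LY} F. Lin and Y. Yang, \emph{Existence of energy minimizers as stable knotted solitons in the Faddeev model}, Comm. Math. Phys. \textbf{249} (2004), 273--303.

\bibitem{MT} J. B. McLeod and W. C. Troy, \emph{The Skyrme model for nucleons under spherical symmetry}, Proc. Roy. Soc. Edinburgh Sect. A \textbf{118} (1991), 271--288.

\bibitem{Meissner} U.-G. Meissner, \emph{Toroidal solitons with unit Hopf charge}, Phys. Lett. B \textbf{154} (1985), 190--192.

\bibitem{Palais} R. S. Palais, \emph{The principle of symmetric criticality}, Comm. Math. Phys. \textbf{69} (1979), 19--30.

\bibitem{ST} Ya. Shnir and D. H. Tchrakian, \emph{Skyrmion--anti-Skyrmion chains}, J. Phys. A \textbf{43} (2010), 025401.

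\bibitem{Skyrme} T. H. R. Skyrme, \emph{A non-linear field theory}, Proc. Roy. Soc. London Ser. A \textbf{260} (1961), 127--138.

\bibitem{Taubes} C. H. Taubes, \emph{The existence of a non-minimal solution to the $SU(2)$ Yang--Mills--Higgs equations on $\R^3$, I and II}, Comm. Math. Phys. \textbf{86} (1982), 257--298 and 299--320.

\end{thebibliography}

\end{document}
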